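\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Gal{Gal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\Zfrak}{\mathfrak{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\wa}{\mathrm{wa}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
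\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}
\title[Weak admissibility and the adjoint quotient]{On weakly admissible filtered $(\varphi,N)$-modules and the adjoint quotient of a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider filtered $(\varphi,N)$-modules with descent data whose structure group is any reductive group, for instance an $L$-group. The image of the weakly admissible locus in the adjoint quotient is a closed Newton stratum. For regular weights we prove that this locus is dense in every fiber that it meets. More precisely, Mazur's inequality is the only obstruction to realizing a Frobenius semisimple Weil--Deligne parameter by a de Rham representation of given regular weight. This extends theorems of Hellmann and of Hu for $\GL_d$.
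\end{abstract}
\maketitle

\section{Introduction}

A de Rham representation of the Galois group of a $p$-adic field is determined by a Weil--Deligne representation together with a filtration. The pairs that occur are the weakly admissible ones \cite{CF}. One therefore asks which Weil--Deligne representations carry a weakly admissible filtration of a prescribed type. A necessary condition is Mazur's inequality between the Newton polygon and the Hodge polygon.

Fontaine and Rapoport \cite{FR} proved the converse for isocrystals over an algebraically closed field. In the setting with coefficients one fixes the Frobenius only up to semisimplification. Here the crystalline case with regular weights was settled by Schneider and Teitelbaum \cite{ST} and by Breuil and Schneider \cite{BS}, for $\GL_d$ and for split groups. Hellmann \cite{He} treated all weights for $\GL_d$ and put the answer in geometric form. The stack of filtered $\varphi$-modules maps to the adjoint quotient, the weakly admissible locus is Zariski open in each fiber, and its image is a closed Newton stratum in the sense of Kottwitz \cite{Ko}. Families of $(\varphi,N)$-modules are studied by Hartl and Hellmann \cite{HH}. Prescribing the monodromy operator makes the existence problem harder, because there may be infinitely many subobjects for every choice of Frobenius. For $\GL_d$ and regular weights it was solved by Hu \cite{Hu}, as the main step in his proof of one direction of the Breuil--Schneider conjecture.

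We solve the problem in regular weight for all reductive groups, all inertial types and all monodromy operators. To our knowledge, a result with arbitrary prescribed monodromy was previously available only for $\GL_d$.

Let $K$ be an extension of $\Q_p$ of degree $n$, with residue field of cardinality $q$ and Weil group $W_K$. The coefficient field is an algebraically closed extension $F$ of $\Q_p$ with an additive valuation $v:F^\times\to\Lambda$ of any rank, extending the $p$-adic valuation normalized by $v(q)=n$. Thus we work at geometric points of adic spaces, and we do not discuss fields of definition. Let $G$ be a reductive group over $F$, not necessarily connected, and put $\Gamma=G/G^\circ$. Fix a maximal torus and a Borel subgroup $A\subset B\subset G^\circ$, with Weyl group $W$. The group $\Gamma$ acts on $\afrak=X_*(A)_\R$ and preserves the dominant cone $\afrak_\dom$. We write $\xi^+$ for the dominant conjugate of a cocharacter $\xi$, and $\le$ for the dominance order.

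Let $\nu=(\nu_\sigma)$ be a tuple of dominant cocharacters indexed by the $n$ embeddings $\sigma:K\to F$. Let $\Gr_\nu=\prod_\sigma G^\circ/P_{\nu_\sigma}$ be the variety of filtrations of type $\nu$, and put
\[
\bar\nu=\sum_\sigma\nu_\sigma,\qquad \mu(\nu)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma\bar\nu .
\]
If every $\nu_\sigma$ is regular, then
\begin{equation}\label{reg}
\beta(\bar\nu)\ge n\quad\text{for all simple roots }\beta .
\end{equation}
This weaker condition is all that we need.

Fix a finite Galois extension $K'/K$. Let $X$ be the affine variety of $G$-valued Weil--Deligne parameters $(r,N)$ that are trivial on the inertia group of $K'$ (Definition \ref{defWD}). We call $\Zfrak=X/\!/G^\circ$ the adjoint quotient. For connected $G$ and $K'=K$ its points are those of $A/W$. The dominant Newton cocharacter $\theta_r^+$ depends only on the image of $(r,N)$ in $\Zfrak$, so the condition $\theta_r^+\le\mu$ defines a closed Newton stratum $\Zfrak_{\le\mu}$. Consider the $G^\circ$-invariant morphism
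\[
\alpha:X\times\Gr_\nu\longrightarrow\Zfrak .
\]

\begin{theo}\label{main1}
Let $z\in\Zfrak(F)$. The weakly admissible locus $\alpha^{-1}(z)^\wa$ is Zariski open in $\alpha^{-1}(z)$, and it is non-empty if and only if $z\in\Zfrak_{\le\mu(\nu)}$. If it is non-empty and $\nu$ satisfies \eqref{reg}, then it is dense in $\alpha^{-1}(z)$.
\end{theo}

The fibers are reducible in general, and the last assertion is the substantial one. It comes from the following more precise result, in which $\langle-,-\rangle$ is the trace form of a faithful representation of $G$.

\begin{theo}\label{main2}
Let $(r,N)$ be a Frobenius semisimple Weil--Deligne parameter with values in $G$. Consider the following conditions.
\begin{enumerate}
\item[(i)] Some parameter with Frobenius semisimplification $(r,N)$ carries a weakly admissible filtration of type $\nu$.
\item[(ii)] $\theta_r^+\le\mu(\nu)$.
\item[(iii)] $\langle\theta_r,\xi\rangle\le\langle\mu(\nu),\xi^+\rangle$ for every cocharacter $\xi$ of the centralizer $Z_G(r,N)$.
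\end{enumerate}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $\nu$ satisfies \eqref{reg}, or if $N=0$, the three conditions are equivalent.
\end{theo}

For $G=\GL_d$, unramified $r$ and $N=0$, the equivalence of (i) and (ii) is \cite[Theorem 1.2]{He}, up to the normalization of $\mu(\nu)$. For $G=\GL_d$ and regular weights, the equivalence of (i) and (iii) is Hu's theorem; compare also \cite[Proposition 2.5]{Py} for the relation with (ii). We use neither result. The translation into Galois representations is Corollary \ref{galois}.

The hypothesis cannot be dropped. For every $K$, both theorems fail for $\GL_4$ if $n$ is replaced by $n-1$ in \eqref{reg} (Example \ref{sharp}). For arbitrary weights and monodromy we give an exact criterion in terms of Schubert calculus (Proposition \ref{schubert}). It is not in closed form, and in this generality the problem contains Horn's problem on sums of Hermitian matrices (Example \ref{horn}).

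The main new ingredient is Theorem \ref{balanced}, a statement about graded Lie algebras that involves no valuations. It supplies the unipotent part of the Frobenius. We prove it by a dimension estimate in type $A$ and by induction over subgroups of maximal rank in the other types. Theorem \ref{main2} then follows by a convexity argument.

\section{Filtered modules with $G$-structure}

\subsection{Filtrations and semistability}
Fix a faithful representation $V$ of $G$, and put $\gfrak=\Lie G$. A real cocharacter of a torus $T\subset G$ gives an $\R$-grading of $V$, and hence a descending filtration, which we say is \emph{split} by $T$. We use the same letter for the cocharacter and the filtration. The set $\bF(G)$ of these filtrations is independent of $V$, and $\bF(H)\subset\bF(G)$ for every reductive subgroup $H$. See \cite{Co1} for the following standard facts.

The stabilizer of $\chi\in\bF(G)$ in $G^\circ$ is a parabolic subgroup $P_\chi$, and every maximal torus of $P_\chi$ splits $\chi$. In particular any two filtrations are split by a common torus. The \emph{type} of $\chi$ is its $G^\circ$-conjugate $\chi^+\in\afrak_\dom$. For a Borel subgroup $B'$ and $\lambda\in\afrak_\dom$, let $B'(\lambda)$ be the unique filtration of type $\lambda$ fixed by $B'$. For $\Fcal,\chi\in\bF(G)$ and a subspace $U\subset V$ put
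\[
\langle\Fcal,\chi\rangle=\sum_{a,b}ab\,\dim\gr^a_\Fcal\gr^b_\chi V,\qquad
\deg_\Fcal U=\sum_a a\dim\gr^a_\Fcal U .
\]
On each $X_*(T)_\R$ the first expression is the trace form. Hence $\langle B'(\lambda),\chi\rangle$ is linear in $\lambda$. Likewise, if a torus $S$ fixes $\chi$, then $\langle\theta,\chi\rangle$ is linear in $\theta\in X_*(S)_\R$.

If $R\subset G$ is a subgroup with reductive Zariski closure, then
\begin{equation}\label{fixed}
\bF(G)^R=\bF(Z_G(R)^\circ).
\end{equation}
Indeed, the Levi factors of the stabilizer of $\chi$ in $G$ are the centralizers of the gradings that split $\chi$, and every reductive subgroup lies in a Levi factor \cite{Mo}.

\begin{defn}\label{defss}
Let $R\subset G$ be a subgroup and $\Sigma$ a finite tuple in $\gfrak$. A subspace of $V$, or an element of $\bF(G)$, is \emph{$(R,\Sigma)$-stable} if it is preserved by $R$ and $\Sigma$. Let $\theta$ be a real cocharacter of a torus in the Zariski closure of $R$. A finite tuple $(\Fcal_i)$ in $\bF(G)$ is \emph{$\theta$-semistable} for $(R,\Sigma)$ if
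\[
\sum_i\langle\Fcal_i,\chi\rangle\le\langle\theta,\chi\rangle\quad\text{for all $(R,\Sigma)$-stable }\chi\in\bF(G).
\]
\end{defn}

The next lemma is a form of the tensor product theorem, compare \cite{To}. Its proof goes back to Kempf \cite{Ke}; we use the version with convex projections due to Cornut \cite{Co2}.

\begin{lem}\label{linear}
The tuple $(\Fcal_i)$ is $\theta$-semistable if and only if
\[
\sum_i\deg_{\Fcal_i}U\le\deg_\theta U
\]
for all $(R,\Sigma)$-stable $U\subset V$, with equality for $U=V$. This condition does not depend on the faithful representation $V$.
\end{lem}

\begin{proof}
If $\chi$ has jumps $a_0<\dots<a_s$ and steps $V=U_0\supset\dots\supset U_s$, then
\[
\langle\Fcal,\chi\rangle=a_0\deg_\Fcal V+\sum_{j\ge1}(a_j-a_{j-1})\deg_\Fcal U_j .
\]
So the condition on subspaces implies semistability.

Conversely, let $U$ be stable and put $f(\Fcal)=\deg_\Fcal U$. On $X_*(T)_\R$ the function $f$ is the minimum of the $T$-weights that occur in the Pl\"ucker vector of $U$. In particular it is concave and positively homogeneous. Up to conjugation only finitely many such functions occur as $T$ varies. Hence $\langle\chi,\chi\rangle-2f(\chi)$ attains a minimum on $\bF(G)$. The minimizer $\chi$ is unique, by strict convexity on a common $X_*(T)_\R$. It is therefore fixed by the stabilizer of $U$ in $G$, and so it is $(R,\Sigma)$-stable.

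Given $\Fcal$, choose $T$ splitting both $\Fcal$ and $\chi$. Compare the values at $\chi$ and $\chi+t\Fcal$, using $f(\chi+t\Fcal)\ge f(\chi)+tf(\Fcal)$, and let $t>0$ tend to $0$. This gives
\begin{equation}\label{proj}
\deg_\Fcal U\le\langle\Fcal,\chi\rangle .
\end{equation}
The torus through which $\theta$ factors preserves $U$ and $\chi$. Applying \eqref{proj} to $\pm\theta$ thus gives $\deg_\theta U=\langle\theta,\chi\rangle$, and the inequality for $U$ follows. If $U=V$, then $\chi$ is central, \eqref{proj} is always an equality, and $-\chi$ is stable as well. This gives equality for $V$.

The trace form of another faithful representation is $\langle-,\Psi(-)\rangle$, where $\Psi$ is $G$-equivariant, preserves the center, and is a positive scalar on each simple factor. So $\Psi$ permutes the stable filtrations, which proves the last assertion.
\end{proof}

\begin{lem}\label{open}
Fix $R$, $\theta$, the length of $\Sigma$ and the types of the $\Fcal_i$. Then $\theta$-semistability is a Zariski open condition on $(\Sigma,(\Fcal_i))$.
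\end{lem}

\begin{proof}
We argue as in \cite{He}. The $R$-stable subspaces $U\subset V$ form a projective variety on which $\deg_\theta U$ is locally constant. The function $\sum_i\deg_{\Fcal_i}U$ is upper semicontinuous and takes finitely many values. So the triples $(\Sigma,(\Fcal_i),U)$ with $U$ stable and violating the inequality of Lemma \ref{linear} form a closed set. Forgetting $U$ is a proper map. The equality for $U=V$ depends only on the types.
\end{proof}

\begin{lem}\label{cone}
Fix $(R,\Sigma)$ and a torus $S$ in the Zariski closure of $R$. The pairs $(\lambda,\theta)\in\afrak_\dom\times X_*(S)_\R$ for which some single filtration of type $\lambda$ is $\theta$-semistable form a convex cone.
\end{lem}

\begin{proof}
The set is stable under positive scalars. Let $(\lambda,\theta)$ and $(\lambda',\theta')$ belong to it. The variety of Borel subgroups is irreducible, so by Lemma \ref{open} there is a $B'$ such that $B'(\lambda)$ is $\theta$-semistable and $B'(\lambda')$ is $\theta'$-semistable. By linearity $B'(\lambda+\lambda')$ is $(\theta+\theta')$-semistable.
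\end{proof}

\subsection{Weil--Deligne parameters}
Let $\phi\in W_K$ be a geometric Frobenius element, and let $\ord:W_K\to\Z$ be the unramified homomorphism with $\ord(\phi)=1$.

\begin{defn}\label{defWD}
A \emph{Weil--Deligne parameter} is a pair $(r,N)$, where $r:W_K\to G$ is a homomorphism with open kernel whose image meets every component of $G$, and $N\in\gfrak$ satisfies $\Ad(r(w))N=q^{-\ord(w)}N$. A tuple $(\Fcal_\sigma)\in\Gr_\nu$ is \emph{weakly admissible} for $(r,N)$ if, for every algebraic representation $V'$ of $G$ and every subspace $U\subset V'$ stable under $r$ and $N$,
\begin{equation}\label{wa}
\sum_\sigma\deg_{\Fcal_\sigma}U\le v\big(\det(r(\phi)|_U)\big),
\end{equation}
with equality for $U=V'$.
\end{defn}

The condition on components holds for $L$-parameters, and it can always be arranged by shrinking $G$. Fontaine's functor identifies Weil--Deligne representations with $(\varphi,N)$-modules with descent data, and \eqref{wa} then becomes the usual condition $t_H\le t_N$; see \cite[\S\S3--4]{BS}. In the crystalline case $r(\phi)$ is the linear Frobenius $\Phi^f$ of \cite{He}.

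The unipotent part $u$ of $r(\phi)$ centralizes $r$ and $N$. The \emph{Frobenius semisimplification} of $(r,N)$ is $(ru^{-\ord},N)$. Let $s$ be the semisimple part of $r(\phi)$, and let $D$ be the diagonalizable group that it generates. The map $X^*(D)\to\Lambda$, $\eta\mapsto v(\eta(s))$, defines the \emph{Newton cocharacter} $\theta_r\in X_*(D^\circ)\otimes\Lambda$. The element $N$ has weight $-n$ for $\theta_r$. Since a power of $r(\phi)$ is central in $r(W_K)$, the group $r(W_K)$ centralizes $\theta_r$. Any cocharacter or filtration fixed by $r(W_K)$ has $\Gamma$-invariant type. In particular $\theta_r^+$ is $\Gamma$-invariant.

\begin{rem}\label{rational}
We only use that $v$ is a homomorphism to an ordered $\Q$-vector space with $v(q)=n$. Given finitely many elements of $\Lambda$, there is a $\Q$-linear retraction $\Lambda\to\Q$ that preserves their signs. This holds because a finite system of rational linear equations and inequalities that is solvable in $\Lambda$ is solvable in $\Q$.

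Once $\nu$ and $s$ are fixed, \eqref{wa} for a given $V'$ involves the signs of only finitely many elements of $\Lambda$. The same is true of conditions (ii) and (iii) of Theorem \ref{main2}. For (iii), take $\xi$ in a fixed maximal torus of $Z_G(r,N)$, where both sides are linear on the cones of a finite rational fan. To prove an implication between such conditions we may therefore assume $\Lambda=\Q$.
\end{rem}

\begin{cor}\label{onerep}
It suffices to check weak admissibility for $V'=V$. If $\Lambda=\Q$, it is equivalent to $\theta_r$-semistability for $(r(W_K),N)$.
\end{cor}

\begin{proof}
Fix $V'$. By Remark \ref{rational} we may assume $\Lambda=\Q$. The right side of \eqref{wa} is then $\deg_{\theta_r}U$. Apply Lemma \ref{linear} to $V$ and $V\oplus V'$, and note that the condition passes to direct summands.
\end{proof}

\section{Balanced tuples in a reductive Lie algebra}

In this section $G$ is connected. For $\lambda\in\afrak$ let $\lambda_Z$ be its orthogonal projection to $X_*(Z(G)^\circ)_\R$.

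\subsection{The main statement}

\begin{defn}
A tuple $\Sigma$ in $\gfrak$ is \emph{balanced} if for every $\lambda\in\afrak_\dom$ there is a filtration $\Fcal$ of type $\lambda$ such that
\[
\langle\Fcal,\chi\rangle\le\langle\lambda_Z,\chi\rangle\quad\text{for all $\Sigma$-stable }\chi\in\bF(G).
\]
\end{defn}

This is $\lambda_Z$-semistability for $(Z(G)^\circ,\Sigma)$. A tuple is balanced if and only if its projection to each simple factor of $\gfrak$ is balanced. By Lemma \ref{cone} it suffices to consider the fundamental coweights $\lambda$. So by Lemma \ref{open} the balanced tuples of a given length form a $G$-stable open set. If some linear combination of the entries of $\Sigma$ is balanced, then so is $\Sigma$.

\begin{lem}\label{subgroup}
Let $G$ be semisimple, and let $H\subset G$ be a connected semisimple subgroup of the same rank.
\begin{enumerate}
\item[(i)] A tuple in $\Lie H$ that is balanced for $H$ is balanced for $G$.
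\item[(ii)] If the closure of the orbit of $y\in\gfrak$ contains a regular nilpotent element of $\Lie H$, then $y$ is balanced.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As the ranks agree, every type $\lambda$ is represented in $\bF(H)$, and hence by a filtration that is $0$-semistable for $H$. The criterion of Lemma \ref{linear} refers only to $V$, so this filtration is $0$-semistable for $G$.

(ii) By (i) and openness it suffices to treat a regular nilpotent element of $\gfrak$. It lies in a unique Borel subalgebra, say $\Lie B$, so the stable filtrations are the $B(\omega)$ with $\omega\in\afrak_\dom$. Let $B^-$ be the opposite Borel subgroup and $w_0$ the longest element of $W$. Then $\langle B^-(\lambda),B(\omega)\rangle=\langle w_0\lambda,\omega\rangle\le0$.
\end{proof}

\begin{theo}\label{balanced}
Let $h\in\gfrak$ be semisimple and let $N\in\gfrak$ satisfy $[h,N]=N$. There is a nilpotent $x\in\gfrak$, commuting with $h$ and $N$, such that $(h,x,N)$ is balanced.
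\end{theo}

The proof occupies the rest of this section.

\subsection{The general linear group}
Let $G=\GL(V)$ with $\dim V=d$. Write $V_a$ for the eigenspaces of $h$, so that $NV_a\subset V_{a+1}$. The pair $(h,N)$ decomposes $V$ into \emph{strings}, that is, Jordan blocks of $N$ spanned by eigenvectors of $h$. As in \cite{Hu}, the element $x$ is built from maps between strings.

\begin{lem}\label{generic}
There is a nilpotent $x$ commuting with $h$ and $N$ that has at most one Jordan block on each of the spaces $V_a\cap\ker N$ and $V_a/NV_{a-1}$.
\end{lem}

\begin{proof}
Let $\mathfrak c$ be the algebra of endomorphisms commuting with $h$ and $N$. Its nilpotent elements form the preimage of the nilpotent cone of its semisimple quotient, so they form an irreducible variety. The conditions on the kernels and on the cokernels are open and dual to each other. Hence it suffices to satisfy the first one.

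For each $a$, order the strings ending in $V_a$ by increasing length. Each of them embeds into the next, compatibly with $h$ and $N$. Let $x$ be given by these embeddings, and let it be zero on the last string.
\end{proof}

Fix such an $x$. For $0<k<d$ let $Z_k$ be the projective variety of $k$-dimensional subspaces of $V$ stable under $h$, $x$ and $N$.

\begin{lem}\label{dimension}
We have $\dim Z_k<\min(k,d-k)$.
\end{lem}

\begin{proof}
The spaces $V_a\cap\ker N\cap\ker x$ have dimension at most one, and every non-zero stable subspace contains a non-zero one of them. So there is a linear form $\ell$ on $V$ whose kernel contains no non-zero stable subspace.

Only finitely many isomorphism classes of triples $(U,h,N)$ occur for $U\in Z_k$. Fix one of them, $U_0$, with endomorphism algebra $\mathfrak c_0$. Let $Y$ be the variety of injections $\iota:U_0\to V$ that commute with $h$ and $N$ and have $x$-stable image. The morphism
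\[
Y\longrightarrow\mathfrak c_0\times U_0^*,\qquad \iota\longmapsto(\iota^{-1}x\iota,\ \ell\circ\iota)
\]
is injective. Indeed, if $\iota$ and $\iota'$ map to the same point, then $(\iota-\iota')(U_0)$ is stable and lies in $\ker\ell$. Since $\iota^{-1}x\iota$ is nilpotent, we get $\dim Y\le\dim\mathfrak c_0-1+k$. The non-empty fibers of $Y\to Z_k$ are torsors under $\mathfrak c_0^\times$. Hence $\dim Z_k\le k-1$.

The same argument for $V^*$, applied to the annihilators of the subspaces, gives $\dim Z_k\le d-k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced} for $\GL_d$]
By Lemmas \ref{linear} and \ref{cone} it suffices to find, for each $0<j<d$, a subspace $E$ of dimension $j$ such that
\[
\dim(U\cap E)\le jk/d\quad\text{for all $k$ and all }U\in Z_k .
\]
Let $e$ be an integer with $jk/d<e\le\min(j,k)$, and put $e'=d-k-j+e$. Then $e/k>j/d$ and $e'/(d-k)>1-j/d$. Hence $e,e'\ge1$ and $e+e'>\min(k,d-k)$. The Schubert variety $\{U:\dim(U\cap E)\ge e\}$ therefore has codimension
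\[
ee'\ge e+e'-1\ge\min(k,d-k)>\dim Z_k .
\]
For general $E$ it does not meet $Z_k$, by Kleiman's theorem \cite{Kl}.
\end{proof}

\subsection{The remaining types}
We use induction on $\dim G$. We may assume that $\gfrak$ is simple and not of type $A$, and we may change $G$ by an isogeny. By induction and Lemma \ref{subgroup}(i) we may further assume:
\begin{equation}\label{minimal}
\text{no proper semisimple subalgebra of maximal rank contains $h$ and $N$.}
\end{equation}
By the graded Jacobson--Morozov theorem there is an $\mathfrak{sl}_2$-triple $(N,h_0,N^-)$ with $[h,h_0]=0$ and $[h,N^-]=-N^-$. Then $h'=h-h_0/2$ is semisimple and commutes with the triple.

Suppose first that $G$ is symplectic or orthogonal, with natural representation $V$. The element $h'$ acts on the multiplicity spaces of the $\mathfrak{sl}_2$-module $V$. These carry non-degenerate forms, and they are orthogonal sums of $h'$-stable lines and hyperbolic planes. So $V$ is an orthogonal sum of $(h,N)$-stable \emph{pieces} on which $N$ has Jordan type $(k)$ or $(k,k)$.

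The closure order on nilpotent orbits is given by dominance of Jordan types \cite[Theorem 6.2.5]{CM}. The orthogonal types that we use as lower bounds are not very even, so each corresponds to a single orbit.

\smallskip
\emph{The group $\Sp_{2l}$, $l\ge2$.} By \eqref{minimal} there is only one piece. So $N$ has type $(2l)$ or $(l,l)$. Both dominate $(2,\dots,2)$, the type of a regular nilpotent element of $(\Sp_2)^l$. By Lemma \ref{subgroup}(ii) the element $N$ is balanced, and we take $x=0$.

\smallskip
\emph{The group $\SO_{2l+1}$, $l\ge3$.} Some piece has odd dimension. By \eqref{minimal} its orthogonal complement has dimension at most $2$. So $N$ has type $(2l+1)$ or $(2l-1,1,1)$. It is regular in $\SO_{2l+1}$ or in $\SO_{2l}$, and again $x=0$ works.

\smallskip
\emph{The group $\SO_{2l}$, $l\ge4$.} Group the pieces of odd dimension in pairs. Then $V$ is an orthogonal sum of stable subspaces of even dimension, each with two Jordan blocks. By \eqref{minimal} these summands cannot be divided into two collections of total dimension at least $4$ each. As $2l\ge8$, there is either one summand, or there are two and one of them is a plane. Hence $N$ has type $(a,b)$ or $(a,b,1,1)$, and this type dominates
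\[
\pi=(l-1,l-1,1,1).
\]
If $l$ is even, $\pi$ is the type of a regular nilpotent element of $\SO_l\times\SO_l$. If $l$ is odd, every orthogonal Jordan type that strictly dominates $\pi$ has first part at least $l$. It then dominates $(l,l-2,1,1)$, the type of a regular nilpotent element of $\SO_{l+1}\times\SO_{l-1}$. So $N$ is balanced, except possibly when $l$ is odd and $N$ has type $\pi$.

In this last case we first choose a nilpotent $x$ commuting with $h$ and $N$ such that the centralizers satisfy
\begin{equation}\label{smaller}
\dim\gfrak^{h,x}<\dim\gfrak^N .
\end{equation}
Decompose $\gfrak$ into irreducible $\mathfrak{sl}_2$-modules on which $h'$ is scalar. There are $\dim\gfrak^N$ of them, and $h$ has distinct eigenvalues on each. So $\dim\gfrak^h\le\dim\gfrak^N$. If the inequality is strict, take $x=0$. Otherwise $h$ kills all trivial summands. Their sum is the centralizer of the triple, which is $\mathfrak{sp}_2\oplus\mathfrak{so}_2$ because $l-1$ is even. Take a non-zero nilpotent $x$ in it. This $x$ is not central in the reductive algebra $\gfrak^h$, so \eqref{smaller} holds.

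Order the $\Q$-vector space $F$ so that $1>0$, and let $\nfrak$ be the sum of the positive eigenspaces of $\ad h$. It contains $N$, and it is the nilradical of a parabolic subalgebra with Levi factor $\gfrak^h$. By the theorem of Lusztig and Spaltenstein \cite[Theorem 7.1.1]{CM}, there is a nilpotent $y\in x+\nfrak$ whose orbit meets $x+\nfrak$ in a dense subset, and $\dim\gfrak^y=\dim\gfrak^{h,x}$. The closure of this orbit is a cone containing $x+\nfrak$, so it contains $\nfrak$ and hence $N$. By \eqref{smaller} the type of $y$ strictly dominates $\pi$. Thus $y$ is balanced.

By openness $th+y$ is balanced for some $t\ne0$. Since $\ad(th+x)$ is invertible on $\nfrak$, the set $th+x+\nfrak$ is a single orbit under $\exp\nfrak$. So $th+x$ is balanced, and hence so is $(h,x,N)$.

\smallskip
\emph{The exceptional groups.} Let $S$ be a maximal torus of the centralizer of the triple with $h'\in\Lie S$. Then $L=Z_G(S)$ is a Levi subgroup whose Lie algebra contains $h$ and $N$, and $N$ is distinguished in $\Lie L$ \cite[Chapter 8]{CM}. We may assume that $L$ is standard.

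Suppose that a simple root $\beta$ outside $L$ has coefficient $m\ge2$ in the highest root. The roots whose $\beta$-coefficient is divisible by $m$ then define a proper semisimple subgroup of maximal rank containing $L$. This contradicts \eqref{minimal}. So $L=G$, or $G=E_7$ and $L$ has type $E_6$, or $G=E_6$ and $L$ has type $D_5$ or $D_4$.

In Bala--Carter notation, every orbit that is distinguished in such an $L$ occurs in the following chains for the closure order \cite{Sp}:
\[
\begin{array}{ll}
G_2:& G_2(a_1)<G_2,\\[2pt]
F_4:& F_4(a_3)<F_4(a_2)<F_4(a_1)<F_4,\\[2pt]
E_6:& D_4(a_1)<D_4<D_5(a_1)<E_6(a_3)<D_5<E_6(a_1)<E_6,\\[2pt]
E_7:& A_4+A_1<E_6(a_3)<E_6(a_1)<E_6,\\
    & A_4+A_1<E_7(a_5)<E_7(a_4)<\dots<E_7(a_1)<E_7,\\[2pt]
E_8:& E_8(a_7)<E_8(b_6)<E_8(a_6)<E_8(b_5)<E_8(a_5)\\
    & \qquad<E_8(b_4)<E_8(a_4)<\dots<E_8(a_1)<E_8 .
\end{array}
\]
By the tables in \cite{So}, the first orbit of each chain contains the regular nilpotent elements of a semisimple subgroup $H$ of maximal rank:
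\[
\begin{array}{c|ccccc}
G&G_2&F_4&E_6&E_7&E_8\\ \hline
\text{orbit}&G_2(a_1)&F_4(a_3)&D_4(a_1)&A_4+A_1&E_8(a_7)\\
H&A_2&A_2+\tilde A_2&3A_2&2A_3+A_1&2A_4
\end{array}
\]
So $N$ is balanced by Lemma \ref{subgroup}(ii). This completes the proof of Theorem \ref{balanced}.\qed

\section{Newton strata and the fibers over the adjoint quotient}

We return to a possibly disconnected group $G$. In the proof of Theorem \ref{main2} we assume $\Lambda=\Q$, as Remark \ref{rational} and Corollary \ref{onerep} allow. We write $\theta=\theta_r$.

\subsection{Mazur's inequality}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)} in Theorem \ref{main2}]
Let $(\Fcal_\sigma)$ be weakly admissible for a parameter $(r',N)$ as in (i). Note that $\theta_{r'}=\theta$. After conjugation we may assume $\theta\in\afrak_\dom$. Let $J$ be the set of simple roots that vanish on $\theta$, and let $\omega\in\afrak_\dom$ be $\Gamma$-invariant and killed by $J$. Then $\omega$ is centralized by $Z_G(\theta)$, which contains $r'(W_K)$. Moreover $N$ is a sum of negative root vectors. So the filtration $-\omega$ is stable, and Corollary \ref{onerep} gives
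\[
-\langle\mu(\nu),\omega\rangle=-\sum_\sigma\langle\nu_\sigma,\omega\rangle\le\sum_\sigma\langle\Fcal_\sigma,-\omega\rangle\le-\langle\theta,\omega\rangle .
\]
Put $\delta=\mu(\nu)-\theta$. As $\delta$ is $\Gamma$-invariant, averaging shows that $\langle\delta,\omega\rangle\ge0$ for all dominant $\omega$ killed by $J$. Hence $\delta=\sum_\beta c_\beta\beta^\vee$, a sum over the simple roots, with $c_\beta\ge0$ for $\beta\notin J$. For $\beta'\in J$ we have
\[
\beta'\Big(\sum_{\beta\in J}c_\beta\beta^\vee\Big)\ge\beta'(\delta)=\beta'(\mu(\nu))\ge0 .
\]
The inverse of a Cartan matrix has non-negative entries, so $c_\beta\ge0$ for $\beta\in J$ as well. This is (ii).

A cocharacter $\xi$ as in (iii) commutes with $\theta$. So (ii) gives $\langle\theta,\xi\rangle\le\langle\theta^+,\xi^+\rangle\le\langle\mu(\nu),\xi^+\rangle$.
\end{proof}

\subsection{Construction of weakly admissible filtrations}

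\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)} in Theorem \ref{main2}]
Put $c=0$ if $N=0$ and $c=n$ otherwise. In both cases every positive root takes a value at least $c$ on $\bar\nu$. Let $M=Z_G(r)^\circ$.

\smallskip
\emph{Step 1: a reductive subgroup containing $M$ and $N$.}
Choose $k>0$ with $k\theta$ integral and $\zeta\in F$ with $\zeta^{kn}=q$. Put
\[
r_1(w)=r(w)\cdot(k\theta)(\zeta)^{-\ord(w)} .
\]
This is a homomorphism whose image has reductive Zariski closure and centralizes $N$ and $\theta$. So $H_1=Z_G(r_1)^\circ$ is reductive, $\theta$ is a rational cocharacter of $H_1$, the Lie algebra of $H_1$ contains $N$, and $M=Z_{H_1}(\theta)$.

Choose a maximal torus $T_H$ and a Borel subgroup of $H_1$ for which $\theta$ is dominant. Let $H$ be the standard Levi subgroup of $H_1$ whose simple roots are those $\beta$ with $\beta(\theta)\le c$, and let $B_H$ be its standard Borel subgroup. Then $M\subset H$. Also $N\in\Lie H$, because a root with value $-n$ on $\theta$ involves only simple roots with value at most $n$.

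The torus $S=Z(H)^\circ$ lies in $Z(M)^\circ$ and centralizes $(r,N)$. Write $\theta=\theta_0+\theta_1$, where $\theta_0\in X_*(S)_\Q$ and $\theta_1$ is orthogonal to $X_*(S)$. Both summands lie in $X_*(Z(M)^\circ)_\Q$, and
\begin{equation}\label{small}
0\le\beta(\theta_1)\le c\quad\text{for all simple roots $\beta$ of $H$.}
\end{equation}

\smallskip
\emph{Step 2: the Frobenius.}
Let $h\in\Lie T_H$ be the derivative of $-\theta/n$, so that $[h,N]=N$. Theorem \ref{balanced} gives a nilpotent $x\in\Lie M$, commuting with $N$, such that $(h,x,N)$ is balanced for $H$. Put
\[
r'(w)=r(w)\exp(\ord(w)x).
\]
Then $(r',N)$ is a parameter with Frobenius semisimplification $(r,N)$. The Zariski closure of $r'(W_K)$ contains $r(W_K)$ and $\exp(Fx)$. By \eqref{fixed}, the filtrations stable under $(r',N)$ therefore form the set
\[
\Scal=\{\chi\in\bF(M):\chi\text{ is stable under $x$ and $N$}\}.
\]
Again by \eqref{fixed}, $\Scal$ is also the set of $(h,x,N)$-stable elements of $\bF(H)$. The torus $Z(M)^\circ$ fixes every element of $\Scal$.

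Apply Lemma \ref{cone} with $\Sigma=(x,N)$ and the torus $Z(M)^\circ$ twice: to $G$ with $R=r(W_K)Z(M)^\circ$, and to $H$ with $R=Z(M)^\circ$. In both cases the set of stable filtrations is $\Scal$. Call the resulting convex cones $\Ccal_G$ and $\Ccal_H$.

It suffices to prove $(\bar\nu,\theta)\in\Ccal_G$. For if $B'(\bar\nu)$ is $\theta$-semistable, then so is the tuple $(B'(\nu_\sigma))_\sigma$, by linearity. This tuple is weakly admissible for $(r',N)$ by Corollary \ref{onerep}.

\smallskip
\emph{Step 3: some points of $\Ccal_G$.}
Let $B'$ be a Borel subgroup of $G^\circ$ containing $B_H$, and put $\Fcal=B'(\bar\nu)$. Define $\lambda_{B'}\in X_*(T_H)_\R$ by
\[
\langle\lambda_{B'},\chi\rangle=\langle\Fcal,\chi\rangle\quad\text{for all }\chi\in X_*(T_H)_\R .
\]
Thus $\lambda_{B'}$ is the orthogonal projection of a cocharacter of type $\bar\nu$ of a maximal torus containing $T_H$. These tori are conjugate under the centralizer of $T_H$, so $\lambda_{B'}$ takes only finitely many values. Let $a_{B'}$ be its projection to $X_*(S)_\R$.

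We claim that
\begin{equation}\label{large}
\beta(\lambda_{B'})\ge c\quad\text{for all simple roots $\beta$ of $H$.}
\end{equation}
A root vector $e$ for $\beta$ is a nilpotent element of $\Lie B'$, so $e\Fcal^a\subset\Fcal^{a+c}$ for all $a$. Let $V(j)$ be the weight spaces of $\beta^\vee$. For $j>0$ the map $e^j:V(-j)\to V(j)$ is bijective and raises the filtration by at least $jc$. Hence
\[
\langle\Fcal,\beta^\vee\rangle=\sum_{j>0}j\big(\deg_\Fcal V(j)-\deg_\Fcal V(-j)\big)\ge c\sum_{j>0}j^2\dim V(j)=\frac c2\langle\beta^\vee,\beta^\vee\rangle,
\]
which is \eqref{large}.

By \eqref{small} and \eqref{large}, the coweight $\lambda_{B'}-\theta_1$ is dominant for $H$. Its central component is $a_{B'}$. As $(h,x,N)$ is balanced, $(\lambda_{B'}-\theta_1,a_{B'})\in\Ccal_H$. Also $(\theta_1,\theta_1)\in\Ccal_H$, since the filtration $\theta_1$ is trivially $\theta_1$-semistable. Adding these points gives $(\lambda_{B'},a_{B'}+\theta_1)\in\Ccal_H$.

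Every element of $\bF(H)$ is $B_H$-conjugate to an element of $X_*(T_H)_\R$, and $B_H$ fixes both $\Fcal$ and $B_H(\lambda_{B'})$. It follows that
\[
\langle g\Fcal,\chi\rangle=\langle gB_H(\lambda_{B'}),\chi\rangle\quad\text{for all }g\in H,\ \chi\in\bF(H).
\]
Since $\Scal\subset\bF(H)$, we conclude that
\begin{equation}\label{vertices}
(\bar\nu,\ a_{B'}+\theta_1)\in\Ccal_G .
\end{equation}

\smallskip
\emph{Step 4: convexity.}
Let $\xi\in X_*(S)$. Since $B_H\subset P_\xi$, there is a Borel subgroup $B'$ of $G^\circ$ with $B_H\subset B'\subset P_\xi$. As $\xi$ centralizes $(r,N)$, its type is $\Gamma$-invariant, and (iii) gives
\[
\langle a_{B'},\xi\rangle=\langle\bar\nu,\xi^+\rangle=\langle\mu(\nu),\xi^+\rangle\ge\langle\theta,\xi\rangle=\langle\theta_0,\xi\rangle .
\]
So $\max_{B'}\langle a_{B'},\xi\rangle\ge\langle\theta_0,\xi\rangle$ for all integral $\xi$, and hence for all real $\xi$. This means that $\theta_0$ lies in the convex hull of the finitely many points $a_{B'}$. By \eqref{vertices} and the convexity of $\Ccal_G$ we obtain $(\bar\nu,\theta)\in\Ccal_G$.
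\end{proof}

\subsection{Density in the fibers}

\begin{proof}[Proof of Theorem \ref{main1}]
The characteristic polynomial of $r(\phi)$ on any representation of $G$ is constant on a fiber of $\alpha$. Let $\eta$ be a dominant weight, and induce the irreducible representation of highest weight $\eta$ from $G^\circ$ to $G$. The largest valuation of an eigenvalue of $r(\phi)$ on it is $\eta(\theta_r^+)$. So $\theta_r^+$ is constant on fibers, as stated in the introduction.

The triples $((r,N),(\Fcal_\sigma),U)$, with $U\subset V$ stable under $(r,N)$, form a variety that is projective over $\alpha^{-1}(z)$. On it $\det(r(\phi)|_U)$ takes finitely many values, so it is locally constant. Openness now follows from Corollary \ref{onerep}, exactly as in Lemma \ref{open}.

Let $(r,N)$ be the Frobenius semisimplification of a parameter lying over $z$, and let $\mathcal U$ be the variety of unipotent elements of $Z_G(r,N)$. It is irreducible, being the preimage of the unipotent variety of the reductive quotient of $Z_G(r,N)^\circ$. The parameters with Frobenius semisimplification $(r,N)$ are the $(ru^{\ord},N)$ with $u\in\mathcal U$. Each has $(r,0)$ in its orbit closure: first contract $N$ by the torus $D^\circ$ of Section 2.2, and then contract $u$ by a cocharacter of $Z_G(r)^\circ$. So all of them, and $(r,0)$, lie over $z$.

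If $z\notin\Zfrak_{\le\mu(\nu)}$, then $\alpha^{-1}(z)^\wa$ is empty by Theorem \ref{main2}. If $z\in\Zfrak_{\le\mu(\nu)}$, the same theorem applied to $(r,0)$ shows that it is non-empty. If moreover \eqref{reg} holds, it meets the irreducible variety $\mathcal U\times\Gr_\nu$ and is therefore dense in it. These varieties cover $\alpha^{-1}(z)$.
\end{proof}

\begin{cor}\label{galois}
Let $F=\bar\Q_p$, let all $\nu_\sigma$ be regular, and let $(r,N)$ be Frobenius semisimple. There is a de Rham representation $\Gal(\bar K/K)\to G(\bar\Q_p)$ with Hodge filtration of type $\nu$ and Frobenius semisimplified Weil--Deligne parameter $(r,N)$ if and only if $\theta_r^+\le\mu(\nu)$.
\end{cor}

\begin{proof}
By \cite{CF}, weakly admissible filtered modules with $G$-structure correspond to exact tensor functors from representations of $G$ to potentially semistable representations over $\bar\Q_p$. Such a functor comes from a homomorphism to $G(\bar\Q_p)$, since all fiber functors over $\bar\Q_p$ are isomorphic. De Rham representations are potentially semistable \cite{Be}, so Theorem \ref{main2} applies. For disconnected $G$ each $\nu_\sigma$ is defined only up to $\Gamma$, which affects neither regularity nor $\mu(\nu)$.
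\end{proof}

\begin{expl}
Suppose that $Z_G(r,N)^\circ$ is central in $G^\circ$, as it is for a discrete $L$-parameter. Then condition (iii) only says that $\theta_r$ and $\mu(\nu)$ have the same central component. In particular, if $G^\circ$ is semisimple, every discrete parameter is realized by a de Rham representation in every regular weight.
\end{expl}

\section{Irregular weights}

For arbitrary $\nu$ and $N$ the answer can be expressed by intersection numbers, following the method of Klyachko \cite{Kly} and of Berenstein and Sjamaar \cite{BeS}.

Let $(r,N)$ be any parameter, not necessarily Frobenius semisimple. Choose a finite set $\Omega$ of cocharacters that generates the cone of $\Gamma$-invariant elements of $\afrak_\dom$. For $\omega\in\Omega$, the $(r,N)$-stable filtrations of type $\omega$ form a closed subvariety of $G^\circ/P_\omega$. On each of its irreducible components $Z$, the function $\langle\theta_r,\chi\rangle$ has a constant value $\theta_r(Z)$. For $\eta\in W\omega$ let $Y_\eta\subset G^\circ/P_\omega$ be the closure of the $B$-orbit of the filtration $\eta$.

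\begin{prop}\label{schubert}
The parameter $(r,N)$ carries a weakly admissible filtration of type $\nu$ if and only if
\[
\sum_\sigma\langle\nu_\sigma,\eta_\sigma\rangle\le\theta_r(Z)
\]
for all $\omega$, $Z$ and $(\eta_\sigma)$ such that $[Z]\cdot\prod_\sigma[Y_{\eta_\sigma}]\neq0$ in the Chow ring of $G^\circ/P_\omega$.
\end{prop}

\begin{proof}
As before we may assume $\Lambda=\Q$. A stable filtration $\chi=B'(\chi^+)$ has $\Gamma$-invariant type $\chi^+=\sum_\omega a_\omega\omega$ with $a_\omega\ge0$. The filtrations $B'(\omega)$ with $a_\omega>0$ are determined by $\chi$ and have $\Gamma$-invariant type, so they are stable. By linearity it suffices to test semistability on stable filtrations with type in $\Omega$.

Take general elements $g_\sigma\in G^\circ$. By Kleiman's theorem, the product in the statement is non-zero if and only if $Z$ meets $\bigcap_\sigma g_\sigma B\eta_\sigma$. For $\chi$ in this intersection we have $\langle g_\sigma B(\nu_\sigma),\chi\rangle=\langle\nu_\sigma,\eta_\sigma\rangle$. So the inequalities say that a general point of $\Gr_\nu$ is weakly admissible. By Lemma \ref{open} this holds if and only if some point is.
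\end{proof}

Condition (i) of Theorem \ref{main2} is decided by applying the proposition to $(ru^{\ord},N)$ for general $u\in\mathcal U$. The following two examples show that the inequalities coming from components $Z$ of positive dimension are needed once \eqref{reg} fails.

Let $\mathrm{St}_k$ be the Weil--Deligne representation for which $r$ is unramified, $r(\phi)$ has eigenvalues $q^{-k},\dots,q^k$, and $N$ is a single Jordan block. Put
\[
V=\mathrm{St}_0\oplus\mathrm{St}_1\oplus\dots\oplus\mathrm{St}_{m-1},\qquad G=\GL(V).
\]
Let $V_j$ be the $q^j$-eigenspace of $r(\phi)$, which has dimension $m-|j|$. There are no non-zero maps between distinct summands, so $Z_G(r,N)$ is a torus. Hence $(r,N)$ is the only parameter with Frobenius semisimplification $(r,N)$. Every subspace between $V_{<0}$ and $V_{\le0}$ is stable.

\begin{expl}\label{sharp}
Let $m=2$, so that $G=\GL_4$ and $\theta_r^+=(n,0,0,-n)$. Take
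\[
\nu_\sigma=(2n-1,\ n,\ -n,\ 1-2n)
\]
for one embedding $\sigma$, and take the trivial cocharacter for the others. Then $\theta_r^+\le\mu(\nu)$, and $\beta(\bar\nu)\ge n-1$ for all simple roots $\beta$.

For any filtration of this type, the plane $\Fcal_\sigma^n$ meets the three-dimensional space $V_{\le0}$ non-trivially. So it meets some stable plane $U$ with $V_{-1}\subset U\subset V_{\le0}$ non-trivially. Then
\[
\deg_{\Fcal_\sigma}U\ge n+(1-2n)>-n=v\big(\det(r(\phi)|_U)\big).
\]
There is thus no weakly admissible filtration. In the fiber over the adjoint quotient, the conjugates of $(r,N)$ form the open subset $N^2\ne0$, so the weakly admissible locus is not dense. Hence the constant $n$ in \eqref{reg} is optimal.
\end{expl}

\begin{expl}\label{horn}
Let $\lambda_1,\lambda_2,\lambda_3\in\Z^m$ be dominant, with the sum of all their entries equal to zero. Choose an integer $b$ larger than the absolute values of these entries, and let $K$ have degree $n=3b$. For three embeddings $\sigma_1,\sigma_2,\sigma_3$, let the entries of $\nu_{\sigma_i}$ be those of $\lambda_i$ together with $jb$, repeated $m-|j|$ times, for $0<|j|<m$. Let the other $\nu_\sigma$ be trivial. Then $\theta_r^+\le\mu(\nu)$.

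For $U=V_{<0}$ and $U=V_{\le0}$, the right side of \eqref{wa} is the smallest possible value of the left side. So a weakly admissible filtration induces three filtrations of types $\lambda_i$ on $V_{\le0}/V_{<0}$, for which every subspace has total degree at most $0$. Conversely, three such filtrations on $V_0$ extend to a weakly admissible filtration of $V$, by placing $V_j$ in degree $jb$ for $j\neq0$. By \cite{Kly}, condition (i) of Theorem \ref{main2} therefore holds if and only if there are Hermitian $m\times m$ matrices with spectra $\lambda_1,\lambda_2,\lambda_3$ and sum zero.
\end{expl}

\end{document}
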